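\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE Homotopy Groups of Orbispaces\\[4pt] via the Path Bundle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Thurston attached a fundamental group to an orbifold by means of coverings, and Haefliger attached homotopy groups to it by means of a classifying space. In 2001 W.~Chen proposed a third definition, through based loops, for spaces that are locally quotients by arbitrary topological groups. His main theorem says that these groups have the standard properties and agree with the earlier ones.

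This paper gives a short proof. The based paths of an orbispace form a principal bundle over a contractible space, and mixing this bundle with other ones produces Serre fibrations. The comparison theorems and both long exact sequences come from the homotopy sequences of these fibrations. We also show that Chen's definition of a fibration needs one more condition for its exact sequence to hold.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to reprove the main results of Chen's paper \cite{C}, using its definitions and none of its lemmas. There an orbispace $X$ has a based loop space $\Omega X$, and $\pi_k(X)$ is defined as $\pi_{k-1}(\Omega X)$. The properties of these groups are then established one at a time, largely by patching families of local maps simplex by simplex.

We work with the space $P$ of all paths issuing from the base point. The groupoid $\G$ of $X$ acts principally on $P$, the quotient $P/\G$ is contractible, and the end point map of $P$ is a fibration with fiber $\Omega X$. For a universal $\G$-bundle $Q\to B$, consider the diagram
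$$
B\longleftarrow (Q\times_{\G_0}P)/\G\longrightarrow P/\G. \leqno(1.1)
$$
Both maps are Serre fibrations. The right one has weakly contractible base and fibers, and the left one has fiber $\Omega X$. Hence $\pi_k(X)\cong\pi_k(B)$. Pulling $P$ back along a morphism gives the exact sequences in the same way.

Diagram (1.1) is the mixing diagram of Cartan and Borel (cf. \cite{Bo}). Paths in a groupoid, and the universal covering built from them, are due to Haefliger (cf. \cite{BH}). For orbifolds, Guruprasad and Haefliger \cite{GH} compared loop spaces with those of the classifying space and independently obtained Theorem B below. Chen's sequels \cite{C1,C2} contain a form of our Lemma 3.1.1, and a comparison with the classifying space, for discrete transition maps. That classifying spaces make the Van Kampen theorem immediate is well known (cf. \cite{He}).

The closest general results are Noohi's, on coverings, classifying spaces, mapping stacks and fibrations of topological stacks \cite{N1,N2,N3,N4}, and Jelenc's exact sequences for topological groupoids \cite{J}. They rest on Dold's theory of shrinkable maps or on homotopies of principal bundles over cubes. Moreover, for non-discrete groups their maps are not the morphisms of \cite{C}, so one would still have to identify Chen's absolute and relative loop spaces. Diagram (1.1) does this directly. We also modify Milnor's join so that its anchor is a Serre fibration. As a result we need no stacks, no classification of bundles and no shrinkable maps.

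The results are as follows.

\head{Theorem A:}{\em
\begin{enumerate}
\item For $k\geq1$, $\pi_k$ is a homotopy invariant functor from based orbispaces to groups, abelian for $k\geq2$, with a natural homomorphism $\pi_k(X)\to\pi_k(X_{top})$. If $X$ is \'etale, every class comes from a morphism $S^k\to X$.
\item A based pseudo-embedding $Y\to X$ has a long exact sequence
$$\cdots\to\pi_{k+1}(X,Y)\to\pi_k(Y)\to\pi_k(X)\to\pi_k(X,Y)\to\cdots\to\pi_0(X).$$
\item The theorems on lifting, existence and deck transformations hold for orbispace coverings. For orbifolds, these coverings and $\pi_1$ are Thurston's.
\item An orbispace fibration, a notion that includes ordinary Serre fibrations, has a long exact sequence of homotopy groups.
\item The Seifert--Van Kampen theorem holds for orbispaces.
\item If $X$ is defined by a $G$-space $Y$, then $\pi_k(X)\cong\pi_k(EG\times_GY)$, naturally in $(Y,G)$.
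\item For an orbifold, the groups $\pi_k$ are Haefliger's.
\item The fundamental group of a complex of groups is $\pi_1$ of its orbihedron.
\end{enumerate}}

\head{Theorem B:}{\em The smooth free loops in an orbifold $X$ form a pre-Hilbert orbifold. The fixed set of the rotation action of $S^1$ is $\widetilde X=\{(p,(g))\}$, where $(g)$ runs over the conjugacy classes of the isotropy group $G_p$.}

\medskip
Part 4 requires a correction. With the definition of fibration printed in \cite{C}, the exact sequence is false even for manifolds (Example 4.2.2). We add a condition on overlaps, which all the examples of fibrations in \cite{C} satisfy.

Section 2 fixes notation and proves two lemmas on bundles. Section 3 studies $P$ and proves parts 1, 2, 6, 7 and Theorem B. Section 4 proves the remaining parts. From homotopy theory we use the classical Seifert--Van Kampen theorem and three facts about Serre fibrations: the homotopy sequence, relative homotopy lifting, and that being one is local on the base (cf. \cite{tD}).

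\section{Orbispaces and Bundles}

\subsection{Orbispaces and morphisms}

An orbispace $X$ has charts $(\wh U,G_U)$ with $\wh U/G_U=U$ open in the underlying space $X_{top}$, and spaces $Tran(U,U')$ of transition maps. It is \'etale if the groups $G_U$ are discrete. An {\em atlas} is a family of charts covering $X$. It gives a groupoid $\G$ whose object space $\G_0$ is the disjoint union of the $\wh U$. The arrows are the pairs $(\xi,x):x\to\xi x$, where $\xi$ is a transition and $x\in\Dom\xi$. The definitions in \cite[\S2.1]{C} provide the following.
\begin{itemize}
\item[(a)] $\G$ is a topological groupoid with orbit space $X_{top}$. Its restriction to $\wh U$ is the action groupoid of $G_U$.
\item[(b)] $\Dom\xi$ is open and depends locally constantly on $\xi$.
\item[(c)] For fixed $\xi$ and $\eta$, the transition underlying the product $(\eta,\xi x)(\xi,x)$ is locally constant in $x$.
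\end{itemize}
Except in section 4.1 we allow disconnected charts and domains. For instance, a $G$-space is by itself an atlas of its quotient.

A morphism $f:Y\to X$ is represented by a continuous functor $\Delta\to\G$ of the form $(\xi,y)\mapsto(\rho(\xi),f(y))$, where $\Delta$ comes from an atlas of $Y$. Functors are taken up to refinement and up to natural isomorphisms given by one transition on each chart. A base point is an object $o\in\G_0$. Based functors preserve it, and based isomorphisms are the identity there.

\head{Remark 2.1.1:} We make explicit two conventions that \cite{C} needs. First, a monomorphism of topological groups means an embedding. Otherwise $\R^{\rm discrete}\to\R$, acting on a point, would be a covering that is not injective on $\pi_1$. Second, paths are recorded on compact intervals, as in \cite[\S2.1]{C2}. Otherwise the loop space of an ordinary space would not have the compact-open topology.

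\subsection{Bundles}

A {\em $\G$-space} is a space $Q$ with an anchor map $\eps:Q\to\G_0$ and a continuous action, in which an arrow $x\to y$ carries $\eps^{-1}(x)$ to $\eps^{-1}(y)$. The orbit map is open, because each transition acts as a homeomorphism between open sets. For $\G$-spaces $Q$ and $Z$, put $Q\otimes Z=(Q\times_{\G_0}Z)/\G$.

\head{Definition 2.2.1:}{\em A bundle is a $\G$-space $Q$ with an invariant map $Q\to B$ such that
\begin{itemize}
\item[(i)] two points in the same fiber differ by a unique arrow, which depends continuously on the pair;
\item[(ii)] every map from a cube to $B$ lifts to $Q$ near each point.
\end{itemize}
It is universal if $\eps$ is a Serre fibration with nonempty, weakly contractible fibers.}

\head{Lemma 2.2.2:}{\em If $Q\to B$ is a bundle and the anchor of $Z$ is a Serre fibration, then $Q\otimes Z\to B$ is a Serre fibration. Its fiber over the image of $e\in Q$ is the fiber of $Z$ over $\eps(e)$.}

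\head{Proof:} Let $u:D\to B$ have a lift $\tilde u$. Then $(d,z)\mapsto(d,[\tilde u(d),z])$ identifies the pull-back of $Z$ along $\eps\tilde u$ with the pull-back of $Q\otimes Z$ along $u$. Indeed, the inverse is $(d,[e,z])\mapsto(d,gz)$, where $ge=\tilde u(d)$. It is continuous by (i), since an open quotient map remains one after pull-back. By (ii), the pull-back of $Q\otimes Z$ to any cube is thus locally a Serre fibration, hence a Serre fibration. \eop

\head{Lemma 2.2.3:}{\em There is a universal bundle $E\to E/\G$ with local sections.}

\head{Proof:} We vary Milnor's join \cite{Mi} by dropping the normalization and using uncountably many indices. A point of $E$ is a finite nonempty formal sum $\sum_{i\in\R}t_ig_i$, with $t_i\geq0$, of arrows having a common target. Terms with $t_i=0$ are omitted. The anchor is the common target, and $\G$ acts by composition. Give $E$ the coarsest topology in which each $t_i$ is continuous and each $g_i$ is continuous on $\{t_i>0\}$. On that set, $e\mapsto g_i(e)^{-1}e$ defines a section of the orbit map, and the arrow from $e$ to $e'$ is $g_i(e')g_i(e)^{-1}$. So $E$ is a bundle.

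Let $D$ be a unit disc and $x:D\to\G_0$ a map lifted to $E$ on $\partial D$. It suffices to extend the lift to $D$. Where $t_i>0$ on $\partial D$, write $g_i(z)^{-1}=(\xi_i(z),x(z))$. Extend $\xi_i$ radially. The same formula then defines $g_i$ on
$$
O_i=\{z\neq0:\ t_i(z/|z|)>0,\ x(z)\in\Dom\xi_i(z/|z|)\},
$$
which is open by (b) and meets $\partial D$ in $\{t_i>0\}$. By Tietze's theorem, extend $t_i$ to a nonnegative function on $D$ that vanishes outside $O_i$. Each point lies in only finitely many $O_i$. Since $\partial D$ is separable, only countably many indices occur on it. Choose an unused index $j$ and add the term $(1-|z|)1_{x(z)}$ in position $j$. \eop

\section{Loop Spaces and Homotopy Groups}

\subsection{Based path space}

A {\em chain} from $o$, over a subdivision $0=t_0<\dots<t_n=1$, is a sequence
$$\sigma=(g_0,c_1,g_1,\dots,c_n,g_n).$$
Here $c_i:[t_{i-1},t_i]\to\G_0$ is continuous and $g_i$ is an arrow from $c_i(t_i)$ to $c_{i+1}(t_i)$, except that $g_0$ starts at $o$ and $g_n$ may end anywhere. A {\em path} is a class of chains under two moves:
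\begin{itemize}
\item[(M1)] cut a piece $c_i$ in two and insert an identity arrow;
\item[(M2)] apply to $c_i$ a transition defined on its image, and compose the two adjacent arrows accordingly.
\end{itemize}
The chains over a fixed subdivision carry the compact-open topology. Let $S$ be the disjoint union of these spaces, and let $P$ be the set of paths with the quotient topology. It is a $\G$-space: the anchor is the target of $g_n$, and $\G$ acts on $g_n$. The fiber over $o$ is the based loop space $\Omega X$.

Given $\sigma$, let $\xi_i$ be the transition underlying $g_i$. Let $N_\sigma$ be the space of chains with the subdivision of $\sigma$, the same transitions $\xi_0,\dots,\xi_{n-1}$, and arbitrary last arrow.

\head{Lemma 3.1.1:}{\em The map $S\to P$ is open, and each $N_\sigma\to P$ is an open embedding. In particular, continuous families of paths are locally represented by continuous families of chains.}

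\head{Proof:} Each move, and each inverse of a move, extends to a continuous class-preserving map defined near the given chain. This is clear for (M1), and holds for (M2) and its inverse because the intervals are compact. To undo (M1) for a nearby chain, write the inserted arrow as $(h,x)$ with $h\in G_U$, apply $h^{-1}$ to the next piece, and join the two pieces. Hence the saturation of an open set is open, and $S\to P$ is open.

By (c), successive moves (M2) on a piece compose to a single one. So equivalent chains differ by moves (M2) after a common cutting. If the chains have the same subdivision, no cutting is needed: at a new cut both arrows are identities, so the transitions applied on its two sides agree. Two equivalent chains of $N_\sigma$ therefore differ by elements $\delta_1,\dots,\delta_n$ of the chart groups. Since both begin with the arrow $(\xi_0,o)$, we have $\delta_1=1$. Then both have the same $g_1$, so $\delta_2=1$, and so on. Thus $N_\sigma\to P$ is injective.

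Finally, take any chain with the subdivision and charts of $\sigma$. Choose $\delta_1,\dots,\delta_n$ in turn so that its transitions become $\xi_0,\dots,\xi_{n-1}$. By (a), $\delta_{i+1}$ exists, is unique and varies continuously, provided that $\delta_ic_i(t_i)\in\Dom\xi_i$. These are open conditions. We obtain a continuous class-preserving retraction of an open subset of $S$ onto $N_\sigma$, so $N_\sigma\to P$ is open. \eop

\head{Lemma 3.1.2:}{\em Let $\sigma_k$ be a continuous family of chains over one subdivision. Let $\phi_k:[0,1]\to[0,1]$ be a continuous family of maps with $\phi_k(0)=0$ and $\phi_k(1)\in[t_{j-1},t_j]$. Then the reparametrized paths $\sigma_k\circ\phi_k$, ending at $c_j(\phi_k(1))$, vary continuously in $P$.}

\head{Proof:} For $k$ near $k_0$, extend each $c_i$ to a fixed, slightly larger interval, by transporting the adjacent pieces through the transitions. Subdivide $[0,1]$ so that $\phi_{k_0}$ maps each piece into the relative interior of one enlarged interval, the last piece into the $j$-th. The same holds for nearby $k$, and the composites form a continuous family of chains. \eop

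\head{Remark 3.1.3:} In \cite{C}, loops are recorded on overlapping intervals, without the outer arrows $g_0,g_n$. One passes between the two descriptions by cutting, by extending pieces as above, and by absorbing the outer arrows into short end pieces. These operations are locally continuous. The topology in \cite{C} is generated by the images of open sets of representatives, so it is ours by Lemma 3.1.1. The same local moves show that $\Omega X$ is independent of the atlas.

\head{Proposition 3.1.4:}{\em The map $P\to\bar P:=P/\G$ is a bundle with local sections, $\bar P$ is contractible, and the anchor of $P$ is a Serre fibration.}

\head{Proof:} The open invariant set $N_\sigma$ is the space of pairs consisting of a chain of $N_\sigma$ whose last arrow is an identity and an arrow issuing from its end point. The action is on the second entry. This gives the first claim. By Lemma 3.1.2, the paths $t\mapsto\gamma(st)$, $0\leq s\leq1$, define a contraction of $\bar P$.

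Let $\gamma_k$ be a family in $P$, and let $h_k$ be a family of ordinary paths in $\G_0$ with $h_k(0)=\eps(\gamma_k)$. Write $\#$ for concatenation. The path $t\mapsto(\gamma_k\#h_k)((1+s)t/2)$, ending at $h_k(s)$, is continuous in $(k,s)$ by Lemma 3.1.2. It equals $\gamma_k$ at $s=0$, so it is the required lift. \eop

\subsection{Homotopy groups}

A based morphism $f$ acts on chains. By Lemma 3.1.1 it induces a continuous map $\Omega f$, which preserves concatenation and does not depend on the representing functor. Put $\pi_k(X)=\pi_{k-1}(\Omega X)$ and $f_\#=(\Omega f)_*$. Let $\pi_0(X)$ be the set of points of $X$ modulo being joined by a path.

\head{Theorem 3.2.1:}{\em Let $Q\to B$ be a universal bundle, based at a point over $o$. There are isomorphisms $\partial:\pi_k(B)\to\pi_k(X)$ for $k\geq1$, and a bijection $\pi_0(B)\to\pi_0(X)$. They are natural for based maps of universal bundles that are equivariant over a morphism of orbispaces.}

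\head{Proof:} Put $W=Q\otimes P$ and apply Lemma 2.2.2 in both directions. First, $W\to\bar P$ is a Serre fibration with weakly contractible fibers over a contractible space, so $W$ is weakly contractible. Second, $W\to B$ is a Serre fibration with fiber $\Omega X$. Its connecting map $\partial$ is therefore bijective, and is natural because $W$ is.

For $k=1$ we check that $\partial$ preserves products. Suppose that two loops in $B$ lift to paths from the constant loop to $\omega$ and to $\omega'$. Prefixing $\omega$ to the $P$-coordinate of the second lift gives a lift from $\omega\#{\rm const}\simeq\omega$ to $\omega\#\omega'$, as required.

The image of $W$ is the path component of the base point of $B$. By construction it consists of the points lying over those points of $X$ that can be reached from $o$. Since $o$ is arbitrary, this proves the claim for $\pi_0$. \eop

\head{Proof of Theorem A.1:} By Lemma 2.2.3 and Theorem 3.2.1, $\pi_k(X)$ is a group, abelian for $k\geq2$. Projecting loops to $X_{top}$ is continuous by Lemma 3.1.1, and gives the natural homomorphism.

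There are two notions of homotopy in \cite{C}. The first is a path $f_s$ in the space of based morphisms. A basic open set of that space requires some representative, on given charts, to send finitely many compact sets of points or transitions into given open sets. Let $u:S^{k-1}\to\Omega X$ be continuous, and let $O$ be an open neighborhood of $f_{s_0}u(x_0)$. Represent $u$ by a continuous family of chains on a compact neighborhood $K$ of $x_0$. If $K$ is small, a representative of $f_{s_0}$ sends all these chains into one basic compact-open set lying over $O$. This is a finite set of conditions of the kind just described, so it persists for $s$ near $s_0$. Hence $f_su(x)$ is jointly continuous, and $(f_0)_\#=(f_1)_\#$.

The second notion is a morphism $F:X\times[0,1]\to X'$. Conjugating the loop $(\gamma,s)$ by the segment $o\times[0,s]$ shows that the two ends of $F$ induce maps differing by conjugation by the path $F(o\times[0,1])$. Conjugation by a path is an isomorphism, by the usual reparametrizations and Lemma 3.1.2. So homotopy equivalences of either kind induce isomorphisms.

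Let $X$ be \'etale and let $u:S^k\to E/\G$ be a based map. Choose local lifts $s_\alpha:O_\alpha\to E$ on connected open sets, one of them based. The arrows relating them have locally constant transitions, because transitions form discrete spaces. Together with the maps $\eps s_\alpha$, they define a based morphism $f:S^k\to X$. Now $\coprod O_\alpha\to S^k$ is a universal bundle for the atlas $\{O_\alpha\}$, and the $s_\alpha$ map it equivariantly to $E$. By naturality, $f_\#$ sends the class of the identity to $\partial[u]$. \eop

\subsection{Relative homotopy groups}

Let $f:Y\to X$ be any based morphism, represented by $\Delta\to\G$. Let $E\to B$ be the bundle of Lemma 2.2.3 for $\Delta$, and let $P$ be the path space of $X$. Define a $\Delta$-space $Z$ and a space $\Phi$ by
$$
Z=\{(y,\gamma)\in\Delta_0\times P: f(y)=\eps(\gamma)\},\qquad \Phi=E\otimes Z.
$$

\head{Proposition 3.3.1:}{\em There is an exact sequence}
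$$
\cdots\to\pi_k(Y)\stackrel{f_\#}{\to}\pi_k(X)\to\pi_{k-1}(\Phi)\to\pi_{k-1}(Y)\to\cdots\to\pi_0(Y)\to\pi_0(X).
$$

\head{Proof:} The anchor of $Z$ is pulled back from that of $P$. By Lemma 2.2.2, $\Phi\to B$ is a Serre fibration with fiber $\Omega X$. Take its homotopy sequence, and identify $\pi_k(B)$ with $\pi_k(Y)$ by Theorem 3.2.1. If $P_Y$ is the path space of $Y$, then $f$ induces a map $E\otimes P_Y\to\Phi$ over $B$ that is $\Omega f$ on the fiber. So the connecting map becomes $f_\#$. Exactness at $\pi_0(Y)$ holds because the fiber of $Z$ over $y$ is nonempty exactly when $f(y)$ can be reached from $o$. \eop

The morphism $f$ is a {\em pseudo-embedding} if it sends each chart $(\wh V,H)$ to a chart $(\wh U,G)$ by embeddings $\wh V\to\wh U$ and $H\to G$, with $G\to G/H$ a Serre fibration. The relative loop space of \cite{C} consists of paths ending in some $\wh V$, modulo the transitions of $Y$. It is $Z/\Delta$, with the quotient topology by Lemma 3.1.1. By definition, $\pi_k(X,Y)=\pi_{k-1}(Z/\Delta)$.

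\head{Proof of Theorem A.2:} We claim that $Z\to Z/\Delta$ is a bundle. After translating by a transition, it suffices to check this on the part of $Z$ over one chart $\wh V$. That part is an $H$-invariant subspace of the part of $P$ over $\wh U$. By Proposition 3.1.4, the latter is locally $O\times G$, with $G$ acting on the second factor. Condition (i) follows because $H\to G$ is an embedding. Condition (ii) follows because $O\times G\to O\times(H\backslash G)$ is a Serre fibration.

By Lemma 2.2.2, $\Phi\to Z/\Delta$ is now a Serre fibration with weakly contractible fibers. Thus $\pi_{k-1}(\Phi)\cong\pi_k(X,Y)$, and Proposition 3.3.1 is the required sequence. \eop

\subsection{Borel spaces and Haefliger's groups}

\head{Proof of Theorem A.6:} Use the single chart $(Y,G)$ and Milnor's contractible space $EG$. Then $EG\times Y\to EG\times_GY$ is a bundle whose anchor is the projection to $Y$, so it is universal. It is functorial in $(Y,G)$. Apply Theorem 3.2.1. \eop

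\head{Proof of Theorem A.7:} Give the $n$-dimensional orbifold $X$ a Riemannian metric, and let $Fr\to\G_0$ be the bundle of orthonormal frames. Haefliger's groups are those of the Borel space $(Fr/\G)\times_{O(n)}EO(n)$ (cf. \cite{Ha1}). Put $Q=Fr\times_{O(n)}EO(n)$. The finite chart groups act effectively by isometries, hence freely on frames and on $Q$. So $Q$ is a bundle over that Borel space. Its anchor is locally trivial with fiber $EO(n)$, so it is universal. Apply Theorem 3.2.1. \eop

\subsection{Free loop space}

\head{Proof of Theorem B:} Fix a Riemannian metric on $X$. A smooth free loop is a class, under (M1) and (M2), of closed chains $\sigma=(c_1,g_1,\dots,c_n,g_n)$ over a subdivided circle whose pieces join smoothly. The differentials of the transitions $\xi_i$ glue the bundles $c_i^*T\G_0$ into a vector bundle $T_\sigma$ over $S^1$. Let $G_\sigma$ be the finite group of tuples $(\delta_i)$ of chart group elements with $\delta_ic_i=c_i$ and $\delta_{i+1}\xi_i=\xi_i\delta_i$. It acts linearly on the smooth sections of $T_\sigma$, which form a pre-Hilbert space for the $H^1$ inner product.

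For small $r$, the exponential map identifies the sections $s$ satisfying $\sup|s|<r$ with the smooth chains that have the transitions of $\sigma$ and are uniformly $r$-close to it. As in Lemma 3.1.1, their classes form an open set of loops. Only finitely many elements $\delta$ of the chart groups fail to fix the corresponding $c_i$ pointwise. Choose $r$ so that $2r<\max_td(\delta c_i(t),c_i(t))$ for each of them.

Suppose that $\exp s$ and $\exp s'$ are the same loop. As in Lemma 3.1.1, they differ by a tuple $(\delta_i)$ with $\delta_{i+1}\xi_i=\xi_i\delta_i$. The triangle inequality gives $d(\delta_ic_i,c_i)<2r$ everywhere, so $(\delta_i)\in G_\sigma$ and $s'=(\delta_i)s$. The converse is clear. Hence $(\{\sup|s|<r\},G_\sigma)$ is an orbifold chart.

If two such charts represent the same loop, the representatives differ by transitions after cutting, and these transitions are also defined on nearby chains. A change of charts is therefore locally composition with a smooth fiber-preserving map between open subsets of two bundles $T_\sigma$, $T_\tau$. Such composition is smooth for the $H^1$ norm (cf. \cite{Kl}).

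A loop fixed by all rotations projects to a single point $p$. In a chart centered at $p$ its pieces are constant, so it is determined by the product $g\in G_p$ of its transitions, up to conjugacy. Conversely, every such loop is fixed. In the chart at this loop, $G_\sigma$ is the centralizer $C(g)$, and the fixed loops are the constant sections with $g$-invariant value. So the fixed set is $\widetilde X$, with its usual charts $(\wh U^g,C(g))$. \eop

\section{Properties of Homotopy Groups}

\subsection{Coverings and complexes of groups}

Here charts and domains of transitions are connected, as in \cite{C}. A morphism $f:Y\to X$ is a {\em covering} if it is onto and $X$ has an atlas with the following property. Each component $V$ of each $f^{-1}(U)$ has a chart $(\wh V,H)$ that is sent to $(\wh U,G_U)$ by a homeomorphism and by an embedding whose image contains the path component of $1$.

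A {\em local system} $C$ on an atlas assigns a set $C_U$ to each chart and a bijection $C_U\to C_{U'}$ to each transition. The bijection must depend only on the path component of the transition, and must respect composition. The action of $\G$ on $\coprod\wh U\times C_U$ defines an orbispace $Y_C$ with charts $(\wh U\times\{c\},{\rm Stab}(c))$. If the $C_U$ are nonempty, $Y_C\to X$ is a covering.

\head{Lemma 4.1.1:}{\em Every covering is isomorphic to some $Y_C$.}

\head{Proof:} For $x\in\G_0$, let $C_x$ be the set of pairs $(y,\,g:f(y)\to x)$ modulo $\Delta$. The groupoid $\G$ acts on these sets by composition. For $x\in\wh U$, representatives can be chosen in the charts $\wh V$. This identifies $C_x$ with $C_U=\coprod_VG_U/H$, independently of $x$.

A transition $\xi$ sends $gH$ to $\xi g\rho(\eta)^{-1}H'$, where $\eta$ is a transition of $Y$ from $y$ to a chart $(\wh V',H')$ over the target chart of $\xi$. By (c) this coset is locally constant in $x$, hence constant on $\Dom\xi$. It is constant along paths of transitions $\xi$ by the hypothesis on $H'$. So $C$ is a local system.

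The map $y\mapsto(f(y),[y,1])$ identifies each $(\wh V,H)$ with a chart of $Y_C$ and meets every orbit. It is onto on the arrows between any two points by the definition of $C_x$, and injective on them because $H\to G_U$ is. \eop

Composing the transitions of a chain defines {\em transport} in $C$. It is unchanged by the moves and, by Lemma 3.1.1, by homotopies. So $\pi_1(X)$ acts on the set $C_o$ at the base point.

Call $X$ {\em locally strongly path-connected} if its charts are locally path-connected. Call it {\em semilocally $1$-connected} if it has an atlas in which all loops inside charts are null-homotopic in $X$.

\head{Theorem 4.1.2:}{\em Let $f:Y=Y_C\to X$ be a covering based at $(o,c)$, and let $L\subset\pi_1(X)$ be the stabilizer of $c$.
\begin{enumerate}
\item Based paths lift uniquely, and continuously in locally path-connected families. The map $f_\#$ is an isomorphism for $k\geq2$, and an injection with image $L$ for $k=1$.
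\item Let $X'$ be connected and locally strongly path-connected. A based morphism $\phi:X'\to X$ has a based lift to $Y$ if and only if $\phi_\#\pi_1(X')\subset L$. The lift is unique.
\end{enumerate}
Now let $X$ be connected and locally strongly path-connected.
\begin{enumerate}
\item[3.] If $Y$ is connected, there is an exact sequence
$$1\to\Aut(f)/\Aut({\rm id}_Y)\to N(L)/L\to{\rm Deck}(f)\to1,$$
where $\Aut$ denotes the natural automorphisms of a representing functor.
\item[4.] If $X$ is semilocally $1$-connected, every subgroup of $\pi_1(X)$ arises as $L$ for a connected covering.
\item[5.] If $Y$ is simply connected, its chart groups are trivial if and only if every loop formed by a path in a chart $\wh U$ and an element $g\neq1$ of $G_U$ is essential in $X$.
\end{enumerate}}

\head{Proof:} (1) A chain in $Y$ starting at $(o,c)$ is the same as a chain in $X$, labeled by the transport of $c$. In a continuous family of chains over a path-connected space, the labels do not vary. This proves the lifting statement. It follows that $\Omega f$ is a bijection onto the union of the path components of $\Omega X$ that fix $c$, and that its inverse preserves continuous families over spheres and cubes. This gives the claims about $f_\#$.

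(2) A {\em section} of a local system is a choice of one element for each chart, preserved by all transitions. Over $X'$, sections correspond to the elements at the base point that are fixed by $\pi_1(X')$. Indeed, transport such an element to each chart. The result is independent of the path, since charts are path-connected. Now a functor to $Y_C$ is precisely a functor $\phi$ to $X$ together with a section of $\phi^*C$, and isomorphisms of such functors are those that respect the sections. The claim follows.

(3) Apply the description of sections to ${\rm Hom}(C,C)$. It shows that $\Aut(C)$ is the automorphism group of the transitive $\pi_1(X)$-set $C_o$, which is $N(L)/L$. An endomorphism of $C$ is also a section of $f^*C$. By the proof of (2), this is an isomorphism class of pairs $(\phi:Y\to Y,\ \theta:f\phi\cong f)$. Such a pair is invertible exactly when $\phi$ is. Forgetting $\theta$ therefore maps $\Aut(C)$ onto ${\rm Deck}(f)$. The kernel consists of the pairs $({\rm id},\theta)$ with $\theta\in\Aut(f)$, and such a pair is trivial exactly when $\theta$ comes from $\Aut({\rm id}_Y)$.

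(4) Take an atlas as in the definition of semilocal $1$-connectedness, and put $\widetilde C_U=\pi_0(\eps^{-1}(\wh U))$, where $\eps:P\to\G_0$. The chart $\wh U$ is path-connected, and its loops act trivially on $\pi_0$ of the fibers of $\eps$. So $\widetilde C_U$ is $\pi_0$ of the fiber over any point of $\wh U$. An arrow $(\xi,x)$ thus induces a bijection between these sets. The bijection is constant along paths of arrows because $\eps$ is a fibration. Hence $\widetilde C$ is a local system.

By induction on the pieces of a chain, transport along $\gamma$ takes the class of the constant path to the class of $\gamma$. So $\widetilde C_o=\pi_1(X)$, with transport by right multiplication. Prefixing loops gives a commuting left action of $\pi_1(X)$ on $\widetilde C$. For a subgroup $L$, take $C=L\backslash\widetilde C$.

(5) The chart groups of $Y$ are the stabilizers in $G_U$ of the elements of $C_U$. An element $g\in G_U$ acts on $C_U$ as the loop described, and $\pi_1(X)$ acts freely by (1). \eop

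\head{Proof of Theorem A.3:} Only the comparison with \cite{Th} remains. Thurston's coverings are the maps that are locally of the form $\wh U/H\to\wh U/G_U$ with $H\subset G_U$, so ours are among them. In an effective orbifold, the arrows are exactly the germs of local diffeomorphisms commuting with the projection to the underlying space (cf. \cite{MM}). Hence, given a covering in Thurston's sense, each arrow of $Y$ is a unique arrow of $X$, and this defines a covering in our sense. The same remark identifies the two notions of deck transformation.

A connected orbifold has a simply connected covering by (4), and this is universal in Thurston's sense by (2). Effectiveness gives $\Aut(f)=1$. So its deck group, which is Thurston's fundamental group, is $\pi_1(X)$ by (3). \eop

\head{Proof of Theorem A.8:} We recall from \cite{Ha2} the orbihedron $X$ of a complex of groups $(G_\tau,\psi_a,g_{a,b})$. It has one chart for each cell $\tau$, a contractible star with group $G_\tau$. Besides the elements of these groups, its transitions are the maps $gf_a$ and their inverses, where $a$ is an edge of the barycentric subdivision. They satisfy
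$$
f_ag=\psi_a(g)f_a,\qquad f_af_b=g_{a,b}f_{ab}. \leqno(4.1.1)
$$
Stars meet only over flags of cells. Ordering the cells by dimension therefore reduces every composition of transitions to (4.1.1) and the group laws.

Let $\Pi$ be the groupoid on the set of cells generated by the $G_\tau$ and by symbols $f_a$, subject to (4.1.1). With $f_a=a^{-1}$ these are Haefliger's relations, so $\Pi(\tau_0,\tau_0)$ is the fundamental group of the complex of groups.

By the first paragraph, $\tau\mapsto\Pi(\tau_0,\tau)$ is a local system. Transport gives a product-reversing map $\theta:\pi_1(X)\to\Pi(\tau_0,\tau_0)$, sending a loop to the product of its transitions. It is onto because the charts are path-connected. The relations (4.1.1) also hold in the local system $\widetilde C$ above, so transport in $\widetilde C$ factors through $\theta$. That transport is faithful, so $\theta$ is injective. Composing $\theta$ with inversion gives the isomorphism. \eop

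\subsection{Fibrations}

\head{Definition 4.2.1:}{\em A morphism $f:Y\to X$ is a fibration if it has a representing functor with the following property. For each chart $(\wh U,G_U)$ in the atlas of $X$, the charts $(\wh V_\alpha,G_\alpha)$, $\alpha\in A(U)$, that are sent to it satisfy:
\begin{itemize}
\item[(F1)] $\wh V_\alpha\to\wh U$ and $G_\alpha\to G_U$ are Serre fibrations, and the latter is onto;
\item[(F2)] the $V_\alpha$ cover $f^{-1}(U)$;
\item[(F3)] each component of an intersection $V_\alpha\cap V_\beta$ is some $V_\gamma$, $\gamma\in A(U)$.
\end{itemize}
Let $o\in\wh U_o$. The fiber $F$ has as objects the points of the $\wh V_\alpha$, $\alpha\in A(U_o)$, that are sent to $o$, and as arrows those sent to $1_o$.}

\medskip
Conditions (F1), (F2) and the fiber are those of \cite{C}, where it is also implicit that the sets $U$ cover $X$. The added condition (F3) holds whenever the $V_\alpha$ over each $U$ are disjoint. This covers ordinary Serre fibrations, and also the fiber bundles, Seifert fibrations and canonical reductions considered in \cite{C}. It cannot simply be omitted.

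\head{Example 4.2.2:} Project $Y=\R^2\setminus\{0\}$ to the first coordinate, with all groups trivial. The sets $V_\pm=\{(x,y):\pm y>-|x|\}$ cover $Y$, and each is a trivial bundle over $\R$. So (F1) and (F2) hold. The base and the fiber over $1$ are contractible, but $\pi_1(Y)\neq0$. Thus Theorem 4.2.5 of \cite{C} is false as stated.

\head{Proof of Theorem A.4:} We show that $\pi_k(F)\cong\pi_k(\Phi)$ for $k\geq0$, compatibly with the maps to $\pi_k(Y)$. Proposition 3.3.1 then gives the exact sequence
$$\cdots\to\pi_k(F)\to\pi_k(Y)\to\pi_k(X)\to\pi_{k-1}(F)\to\cdots\to\pi_0(Y)\to\pi_0(X).$$
Write the points of $\Phi$ as $[e,\gamma]$, with $e\in E$, $\gamma\in P$ and $f\eps(e)=\eps(\gamma)$.

{\em Step 1: the projection $\Phi\to\bar P$ is a Serre fibration.} It suffices to work over an open set $O$ with a section $s:O\to P$ whose paths end in one chart $\wh U$. By (F2), $\Phi|_O$ is covered by the open sets $\Phi_\alpha$ lying over $V_\alpha$, $\alpha\in A(U)$. Each $\Phi_\alpha$ is the base of the locally trivial principal $G_\alpha$-bundle
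$$
\widetilde\Phi_\alpha=\{(e,g,\lambda)\in E\times G_U\times O:\ \eps(e)\in\wh V_\alpha,\ f\eps(e)=g\cdot\eps s(\lambda)\}.
$$
Homotopies lift from $O$ to $\widetilde\Phi_\alpha$: keep $g$ fixed, and lift $e$ through the Serre fibration $f\eps$. Since cubes in $\Phi_\alpha$ lift to $\widetilde\Phi_\alpha$, the map $\Phi_\alpha\to O$ is a Serre fibration.

Now consider a homotopy of a cube in $O$, with an initial lift to $\Phi$. Triangulate the cube so that the initial lift sends each top simplex $\kappa$ into some $\Phi_{\alpha(\kappa)}$. The image in $Y_{top}$ of any simplex $\tau$ lies in one component of $\bigcap_{\kappa\supset\tau}V_{\alpha(\kappa)}$. By (F3) this component is some $V_{\gamma(\tau)}$, and $\Phi_{\gamma(\tau')}\subset\Phi_{\gamma(\tau)}$ whenever $\tau'\subset\tau$. So we can lift the homotopy over each $\tau$ inside $\Phi_{\gamma(\tau)}$, by induction on dimension.

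{\em Step 2: the fiber.} Since $\bar P$ is contractible, the fiber $\Phi_0$ over the constant path includes into $\Phi$ as a weak equivalence. Let $Q\subset E$ be the part anchored in the objects of $F$, and map $Q$ to $\Phi_0$ by $e\mapsto[e,{\rm const}]$. We claim that this is a universal bundle for $F$.

Two points have the same image exactly when they differ by an arrow sent to $1_o$, so (i) is inherited from $E$. A cube in $\Phi_0$ is locally of the form $[e,g\cdot{\rm const}]$, with $\eps(e)\in\wh V_\alpha$ and $g\in G_{U_o}$. By (F1), $g$ lifts to a map $h$ into $G_\alpha$, and then $h^{-1}e$ is a lift to $Q$. This proves (ii). The anchor of $Q$ is a restriction of that of $E$, so the bundle is universal.

Theorem 3.2.1 now gives $\pi_k(F)\cong\pi_k(\Phi_0)\cong\pi_k(\Phi)$. Its naturality for the inclusion $Q\subset E$ gives the compatibility with $\pi_k(Y)$. \eop

\subsection{Unions of open sub-orbispaces}

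\head{Proof of Theorem A.5:} Let $X=X_1\cup X_2$, where $X_1$, $X_2$ and $X_{12}=X_1\cap X_2$ are open, path-connected and contain the base point. Let $E\to B$ be the bundle of Lemma 2.2.3 for $X$, and let $B_\alpha\subset B$ be the open set lying over $X_\alpha$. The restriction of $E$ to $B_\alpha$ is a universal bundle for $X_\alpha$. By Theorem 3.2.1, $B_\alpha$ is path-connected and $\pi_1(B_\alpha)\cong\pi_1(X_\alpha)$, compatibly with inclusions. The classical theorem for $B=B_1\cup B_2$ gives
$$\pi_1(X)\cong\pi_1(X_1)*_{\pi_1(X_{12})}\pi_1(X_2).$$
\eop

\end{document}
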